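\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\lk}{\operatorname{lk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{{\varphi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Knotted geodesics and unknotting tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the geodesic homotopic to an unknotting tunnel depends on
the metric. We find one--cusped tunnel number one manifolds, including
knot complements, with metrics arbitrarily close to hyperbolic in which
this geodesic is simple but is not isotopic to the tunnel. This happens
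for almost every Dehn filling of a two--cusped tunnel number one
manifold. It never happens for the two--cusped manifolds themselves. In
constant curvature, we find compression bodies with a single 1--handle,
and negative boundary of any genus at least two, in which no shortest
representative of the core tunnel is isotopic to it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An essential arc between cusps of a negatively curved 3--manifold can be
pulled tight to a geodesic. It may have to pass through itself on the
way, and there are few methods for deciding whether it does.

The best known instance of this problem concerns \emph{unknotting
tunnels}, that is, properly embedded arcs whose exterior is a
handlebody. Adams proved that a tunnel joining two distinct cusps of a
hyperbolic manifold is isotopic to a geodesic, and asked whether the
same holds with one cusp \cite{adams}. Adams and Reid proved this for
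the upper and lower tunnels of two--bridge knots \cite{adams-reid}.
Cooper, Futer, and Purcell proved it for generic Dehn fillings of
two--cusped tunnel number one manifolds \cite{cfp}. Lackenby and Purcell
conjectured it for the core tunnel of a geometrically finite
$(1;2)$--compression body \cite{lp}. In the other direction, Burton and
Purcell showed that in systems of two or more tunnels, geodesic
representatives can come arbitrarily close to intersecting themselves
\cite{burton-purcell}.

We do not answer Adams' question here. We show that the answer becomes
negative, for a single tunnel, under arbitrarily small changes of the
metric. An \emph{$\epsilon$--perturbation} of a hyperbolic metric is a
metric which equals it outside a compact set and is $\epsilon$--close to
it in the $C^k$ norm, for any fixed $k\geq 2$. Its sectional curvatures
are $-1+O(\epsilon)$.

\begin{theorem}\label{thm:generic}
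Let $X$ be a finite volume hyperbolic 3--manifold with two cusps and an
unknotting tunnel. Fix $\epsilon>0$ and $N\geq 1$. Then the following
holds for a set of slopes $\mu$ of density one on either cusp. The Dehn
filling $X(\mu)$ has $2^N$ different $\epsilon$--perturbations, in which
the geodesics homotopic to the associated unknotting tunnel are simple
and pairwise non-isotopic. In all but at most one of these metrics, the
tunnel is not isotopic to a geodesic.
\end{theorem}

The slopes that are generic in the sense of \cite{cfp} also have density
one. So almost all of these tunnels are isotopic to geodesics in the
hyperbolic metric, and cease to be so nearby.

\begin{theorem}\label{thm:examples}
For any $\epsilon$ and $N$, the conclusion of Theorem \ref{thm:generic}
also holds for
\begin{enumerate}
\item an unknotting tunnel of some hyperbolic knot in $S^3$,
\item some one--cusped hyperbolic manifold which has only one unknotting
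  tunnel up to isotopy, and
\item the core tunnel of the $(1;2)$--compression body, in some
  geometrically finite structure.
\end{enumerate}
\end{theorem}

Thus the conjecture of Lackenby and Purcell fails in pinched negative
curvature. It also fails in constant curvature, if the torus is replaced
by a surface of higher genus and the geodesic is taken to be the
shortest representative.

\begin{theorem}\label{thm:higher}
For each $g\geq 2$, the $(g;g+1)$--compression body has a convex
cocompact hyperbolic structure with the following property. Among the
arcs in the convex core that are properly homotopic to the core tunnel,
no shortest one is isotopic to the core tunnel.
\end{theorem}

Adams' theorem for two cusps, on the other hand, is uniformly stable.

\begin{theorem}\label{thm:two-cusps}
There is a universal constant $\epsilon_0>0$ such that any unknotting
tunnel of a finite volume hyperbolic 3--manifold with two cusps is
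isotopic to a geodesic in every $\epsilon_0$--perturbation.
\end{theorem}

All the examples come from one picture. If a tunnel runs once around a
very short closed geodesic with large rotation angle, then the lifts of
its geodesic representative form an almost planar star polygon. We
prescribe the crossings of this polygon, and detect the result by
linking numbers in the universal cover. Nearly elliptic generators were
used to make long tunnels by Cooper, Lackenby, and Purcell \cite{clp}.
The idea of resolving a near self--intersection in two ways is taken
from \cite{burton-purcell}. Invariants that count crossing changes by
group elements are standard; see for example \cite{kirk-livingston}.

\section{Background and preliminary material}\label{sec:prelim}

This section fixes terminology and collects the tools we need. We first
describe tunnels in Dehn fillings and in compression bodies. Next we
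discuss geodesics in perturbed metrics. Finally we define the linking
numbers that will tell arcs apart.

All manifolds are orientable. An \emph{ideal arc} in $M=\HH^3/\Gamma$ is
a proper map of $\RR$ whose two ends run out rank two cusps. Homotopies
and isotopies of ideal arcs are proper. We write $B$ for the closed unit
ball $\HH^3\cup\partial_\infty\HH^3$. A lift of an ideal arc extends to
a path in $B$ between parabolic fixed points.

\subsection{Dehn filling}\label{sub:filling}

Let $\sigma$ be an unknotting tunnel joining the two cusps of $X$, and
fill one cusp along a slope $\mu$. The arc that follows $\sigma$, runs
once around the new solid torus, and returns along $\sigma$ is an
unknotting tunnel for $X(\mu)$. It is called the \emph{associated
tunnel} \cite{cfp}. If $X(\mu)$ is hyperbolic, this tunnel has a lift
from a parabolic fixed point $\xi$ to $\gamma\xi$, where $\gamma$
represents the core of the solid torus.

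Write $\mu=(p,q)$ in a fixed basis, and choose integers $r,s$ with
$ps-qr=1$. Thurston's Dehn surgery theorem \cite{thurston,
neumann-zagier} states that for large $(p,q)$, the filling is hyperbolic
and the core is a simple closed geodesic. Its complex length is
$\pm(ru+sv)$ modulo $2\pi i$, where $pu+qv=2\pi i$, and $u,v\to 0$ as
$(p,q)\to\infty$. The same holds at each cusp when several cusps are
filled along slopes tending to infinity. Note that
\begin{equation}\label{eq:length}
ru+sv \;=\; 2\pi i\,\frac{r}{p}+\frac{v}{p}
      \;=\; 2\pi i\,\frac{s}{q}-\frac{u}{q}.
\end{equation}
So the length of the core tends to zero. Its rotation angle, taken in
$[0,\pi]$, is $2\pi\|r/p\|+o(1)$, where $\|\cdot\|$ denotes distance to
the nearest integer.

\subsection{Compression bodies}\label{sub:klein}

The \emph{$(g;g+1)$--compression body} is obtained from $S\times[0,1]$,
with $S$ closed of genus $g\geq 1$, by attaching one 1--handle to
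$S\times\{1\}$. Its \emph{core tunnel} is the core of the handle,
extended vertically to the negative boundary $S\times\{0\}$.

Let $\gamma$ be loxodromic, and let $\Delta$ be a closed round disk
whose translates under $\langle\gamma\rangle$ are disjoint. Let $F$ be
either a rank two parabolic group, or a quasi-Fuchsian closed surface
group of genus $g\geq 2$. Suppose each nontrivial element of $F$ moves
the closed exterior of $\Delta$ off itself. By the Klein combination
theorem \cite{maskit}, $F$ and $\gamma$ generate a geometrically finite
free product $F\ast\langle\gamma\rangle$. It is convex cocompact if $F$
is quasi-Fuchsian. The quotient manifold is the boundary sum of
$S\times[0,1]$ and a solid torus along the plane over $\partial\Delta$,
so it is the $(g;g+1)$--compression body.

The core tunnel has a lift of the following form. It starts in the
half--space over $\Delta$, leaves it along an arc that avoids all the
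open half--spaces over the disks $\gamma^j\Delta$, and then remains in
the half--space over $\gamma\Delta$. The middle arc depends only on
$\gamma$ and $\Delta$, and not on $F$.

\subsection{Perturbed structures}

Fix $k\geq 2$ throughout.

\begin{define}
An \emph{$\epsilon$--perturbation} of a hyperbolic metric $g_0$ is a
smooth Riemannian metric $g$, equal to $g_0$ outside a compact set, with
$|\nabla^j(g-g_0)|<\epsilon$ for $0\leq j\leq k$. The norm and
connection are those of $g_0$.
\end{define}

Call a metric on $\HH^3$ \emph{admissible} if it is 2--bilipschitz to
the hyperbolic metric and has sectional curvatures in $[-2,-1/2]$. We
always take $\epsilon$ small enough that $\epsilon$--perturbations lift
to admissible metrics. Convergence of paths $[-\infty,\infty]\to B$ will
mean uniform convergence in $B$, together with $C^1$ convergence on
compact subsets of $\RR$. The word \emph{close} refers to this topology.

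\begin{lemma}\label{lemma:geodesics}
In an admissible metric, any two distinct points of $\partial B$ are
joined by a unique geodesic. If admissible metrics converge to an
admissible metric in $C^2$ on compact sets, and the endpoints converge
to distinct points, then the geodesics converge, when suitably
parameterized.
\end{lemma}

\begin{proof}
Existence and uniqueness are standard in pinched negative curvature
\cite{bridson-haefliger}. The geodesics are uniform quasigeodesics of
$\HH^3$, so each lies within a uniform distance of the hyperbolic
geodesic with the same endpoints. Parameterize them by arclength, with
$t=0$ in a fixed compact set. They then approach their endpoints in $B$
at a uniform rate as $t\to\pm\infty$. Any subsequence has a further
subsequence along which the tangent vectors at $t=0$ converge. Its limit
is a geodesic of the limiting metric with the limiting endpoints. By
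uniqueness, this limit is determined up to a shift of parameter.
\end{proof}

Hence in an $\epsilon$--perturbation, an essential ideal arc is
homotopic to a unique geodesic, and the ends of that geodesic are
vertical rays in the cusps.

We note that no nontrivial $h\in\Gamma$ preserves a pair of distinct
parabolic fixed points. For $h^2$ would fix both points, and in a
discrete group a loxodromic cannot share a fixed point with a parabolic.
So $h^2=1$, and $\Gamma$ is torsion free.

\begin{lemma}\label{lemma:simple}
Let $e$ be a geodesic ideal arc in an $\epsilon$--perturbation $g$. Then
there are $\epsilon$--perturbations in which the geodesic homotopic to
$e$ is simple, and has a lift arbitrarily close to a given lift of $e$.
\end{lemma}

\begin{proof}
Lifts of $e$ have trivial stabilizer, and distinct geodesics are nowhere
tangent. So the two ends of $e$ are disjoint rays, and $e$ has finitely
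many multiple points. Near each of these, replace the branches by nearby
geodesic segments that are pairwise disjoint. Join the new segments to
the rest of $e$ by interpolating over fixed disjoint intervals that
contain no multiple points. The result is an embedded arc $e'$, as close
to $e$ in $C^\infty$ as we wish, whose curvature vector $\kappa$ is
supported in these intervals.

Choose a function $u$, supported in fixed thin neighborhoods of the
intervals, with $u=0$ and $\nabla u=\kappa$ along $e'$. We may take
$u\to 0$ in $C^k$ as $e'\to e$. In the metric $\exp(2u)g$, the curvature
vector of $e'$ is $\kappa-(\nabla u)^\perp=0$.
\end{proof}

\subsection{Linking numbers}

Fix round disks $D_1,\dots,D_4$ in $\partial B$ with disjoint closures,
and an arc $\beta\subset\partial B$ from $D_1$ to $D_2$ that is
otherwise disjoint from them. Let $a$ and $b$ be disjoint paths in $B$,
with $a$ running from $D_1$ to $D_2$ and $b$ from $D_3$ to $D_4$. Extend
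$a$ radially to the sphere of radius $2$, and close it up there within
the radial image of $D_1\cup\beta\cup D_2$. Extend $b$ radially to the
sphere of radius $3$, and close it up in that sphere.

Let $\lk(a,b)$ be the linking number of the two loops in $\RR^3$. It is
invariant under homotopy through pairs of disjoint paths with endpoints
in the given disks. In particular it is locally constant in the uniform
topology.

\begin{lemma}\label{lemma:invariant}
Let $e$ and $e'$ be embedded ideal arcs, with lifts $a$ and $a'$ that
both run from $\xi\in D_1$ to $\eta\in D_2$. Suppose $h\in\Gamma$ has
$h\xi\in D_3$ and $h\eta\in D_4$. If $e$ and $e'$ are isotopic, then
$\lk(a,ha)=\lk(a',ha')$.
\end{lemma}

\begin{proof}
Lift the isotopy to a family $a_t$ with $a_0=a$. As the isotopy is
proper, this is a homotopy of paths in $B$ with endpoints fixed at $\xi$
and $\eta$. As the arcs are embedded, $a_t$ and $ha_t$ are always
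disjoint. Finally $a_1=a'$, since no nontrivial element of $\Gamma$
preserves $\{\xi,\eta\}$.
\end{proof}

\section{Geodesics in a tube}\label{sec:tube}

In this section we carry out the main construction. We begin with a
planar star polygon, then change the metric so that its sides leave the
plane, and then transfer the new metric to a tube about a short
geodesic.

Use cylindrical coordinates $(r,\phi,z)$ about the geodesic from $0$ to
$\infty$. The hyperbolic metric is
$$dr^2+\sinh^2\! r\,d\phi^2+\cosh^2\! r\,dz^2,$$
and the point at infinity with coordinates $(\phi,z)$ is $e^{z+i\phi}$.
We call $z$ the \emph{height}. Let $R_\psi$ denote rotation by $\psi$
about the axis.

\subsection{Crossings of chords}

Fix $\theta\in(0,\pi)$. Let $c(t)=(r(t),\phi(t),0)$ be the unit speed
geodesic from $1$ to $e^{i\theta}$, with $c(0)$ closest to the axis.
Then $r$ is even and positive, with $r'>0$ for $t>0$, and $\phi'$ is
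even and positive.

For $0<\psi<\theta$, the chords $c$ and $R_\psi c$ have four distinct
endpoints, and they cross once. The crossing is the point
$c(t_\psi)=R_\psi c(-t_\psi)$, where $t_\psi>0$ is defined by
$$\phi(t_\psi)-\phi(-t_\psi)=\psi.$$
Define $\lk$ using small disks about the four endpoints.

\begin{lemma}\label{lemma:crossing}
There are integers $m_+\neq m_-$ with the following property. Suppose
$(a,b)$ is sufficiently close to $(c,R_\psi c)$. Then near $c(t_\psi)$,
the projections of $a$ and $b$ to the $(r,\phi)$--plane cross exactly
once. If $a$ is higher than $b$ there, then $\lk(a,b)=m_+$. If it is
lower, then $\lk(a,b)=m_-$.
\end{lemma}

\begin{proof}
Take a small coordinate box about $c(t_\psi)$. A sufficiently close pair
can meet only in the box, and there the projections cross once, by
transversality. Let $\Phi_t$ be the flow of $\chi\,\partial/\partial z$,
where $\chi\geq 0$ is supported in the box and positive at $c(t_\psi)$.
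Set $m_\pm=\lk(\Phi_{\pm1}c,R_\psi c)$. These two pairs differ by one
crossing change, so $|m_+-m_-|=1$.

If $a$ is higher than $b$ at the crossing, then $\Phi_t a$ is disjoint
from $b$ for $0\leq t\leq 1$. The pair $(\Phi_1a,b)$ is uniformly close
to $(\Phi_1c,R_\psi c)$. Hence $\lk(a,b)=m_+$. The other case is the
same, using $\Phi_{-t}$.
\end{proof}

The crossings on one side of the star polygon
$\bigcup_j R_{j\theta}\,c$ come in symmetric pairs, indexed by
$$A(\theta)=\{\psi\in(0,\theta) : \psi\equiv j\theta \bmod 2\pi
\text{ for some } j\in\ZZ\}.$$
This set is infinite if $\theta/\pi$ is irrational. It has $m-1$
elements if $\theta=2\pi m/n$ in lowest terms. Thus $A(\theta)$ has at
least $N$ elements unless $\theta$ lies in
$$E_N=\{2\pi m/n : 0\leq m\leq N,\ n\geq 1\}\cap[0,\pi].$$
The set $E_N$ is compact and countable, and it contains $0$ and $\pi$.

\subsection{Lifting a chord out of its plane}

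For a smooth function $f$ with compact support in $(0,\infty)$, consider
the connection metric
$$g_f=dr^2+\sinh^2\! r\,d\phi^2+\cosh^2\! r\,\big(dz-f(r)\,d\phi\big)^2.$$
It is invariant under all translations of $\phi$ and $z$. These act
cocompactly on a closed tube containing the support of $f$. Hence $g_f$
is uniformly $C^k$--close to the hyperbolic metric when $f$ has fixed
support and is $C^k$--small.

\begin{lemma}\label{lemma:lift}
Let $Z\colon\RR\to\RR$ be smooth, odd, compactly supported, and zero
near $0$. Define $f$ by $f(r(t))=Z'(t)/\phi'(t)$, and $f=0$ on
$(0,r(0)]$. Then $(r(t),\phi(t),Z(t))$ is a geodesic of $g_f$ from $1$
to $e^{i\theta}$.
\end{lemma}

\begin{proof}
The function $Z'/\phi'$ is even and vanishes near $0$, so $f$ is well
defined and smooth. Projection from $g_f$ to the hyperbolic
$(r,\phi)$--plane does not increase length. It preserves the length of
our curve, since $dz-f\,d\phi$ vanishes along it. The projected curve is
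the geodesic $c$. So our curve minimizes length between any two of its
points.
\end{proof}

\subsection{Prescribing crossings in a manifold}

\begin{prop}\label{prop:main}
Let $M_n=\HH^3/\Gamma_n$ be hyperbolic manifolds. Let
$\gamma_n\in\Gamma_n$ be primitive loxodromics, with translation lengths
$\ell_n\to0$ and rotation angles $\theta_n\to\theta\notin E_N$. Let
$\tau_n$ be an ideal arc with a lift from a point $\xi_n$ to
$\gamma_n\xi_n$. Fix $\epsilon>0$. Then for all large $n$, there are
$2^N$ different $\epsilon$--perturbations of $M_n$ in which the
geodesics homotopic to $\tau_n$ are simple and pairwise non-isotopic.
\end{prop}

\begin{proof}
Choose distinct $\psi_1,\dots,\psi_N\in A(\theta)$, with
$\psi_i\equiv j_i\theta$, and write $t_i=t_{\psi_i}$. The $t_i$ are
distinct and positive. So for each $s\in\{\pm1\}^N$ there is a function
$Z_s$ as in Lemma \ref{lemma:lift} with $Z_s(t_i)=s_i$. Apply that lemma
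to $\delta Z_s$, obtaining a metric $g_s$ and a geodesic $c_s$.

Fix $\delta>0$ so small that each $g_s$ is $\epsilon$--close to the
hyperbolic metric, and Lemma \ref{lemma:crossing} applies on a
neighborhood of each pair $(c_s,R_{\psi_i}c_s)$. At the crossing of this
pair, the heights are $\delta s_i$ and $-\delta s_i$.

Now conjugate $\Gamma_n$, reversing orientation if necessary, so that
$\gamma_n(w)=e^{\ell_n+i\theta_n}w$ and $\xi_n=1$. The axis of
$\gamma_n$ projects to a closed geodesic with an embedded tube, whose
radius tends to infinity with $n$ \cite{brooks-matelski}. For large $n$,
the lifted tube contains the region where $g_s$ differs from the
hyperbolic metric. Since $g_s$ is invariant under $\gamma_n$, it
descends to the tube. This defines an $\epsilon$--perturbation $g_{n,s}$
of $M_n$. On any given compact subset of $\HH^3$, the lift of $g_{n,s}$
equals $g_s$ for all large $n$.

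Let $a_{n,s}$ be the geodesic from $\xi_n$ to $\gamma_n\xi_n$ in this
lifted metric. By Lemma \ref{lemma:geodesics}, $a_{n,s}\to c_s$. Also
$\gamma_n^{j_i}\to R_{\psi_i}$. So for large $n$, Lemma
\ref{lemma:crossing} applies to each pair
$(a_{n,s},\gamma_n^{j_i}a_{n,s})$. Its linking number takes one of two
distinct values, according to the sign $s_i$. By Lemma
\ref{lemma:simple}, we may change each $g_{n,s}$ slightly so that its
geodesic is simple in $M_n$, without changing these linking numbers.

If $s\neq s'$, then $s_i\neq s_i'$ for some $i$. Lemma
\ref{lemma:invariant}, with $h=\gamma_n^{j_i}$, shows that the
corresponding geodesics are not isotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We measure density by counting slopes $(p,q)$ with
$\max(|p|,|q|)\leq T$. Their number is asymptotic to a positive multiple
of $T^2$. Call a slope \emph{bad} if the conclusion fails for it. By the
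symmetry of \eqref{eq:length}, it is enough to count bad slopes with
$|q|\leq p\leq T$.

Given $\eta>0$, cover $E_N$ by finitely many open intervals, say $J$ of
them, of total length less than $\eta$. Let $U$ be their union. All but
finitely many of our bad slopes satisfy $2\pi\|r/p\|\in U$. For
otherwise, by \S\ref{sub:filling}, some sequence of bad slopes would
satisfy the hypotheses of Proposition \ref{prop:main}.

For fixed $p$, at most $\eta p+2J$ residues $r$ modulo $p$ satisfy
$2\pi\|r/p\|\in U$. Each determines $q$ modulo $p$, and so gives at most
three slopes. Hence we have at most $3\eta T^2+6JT+O(1)$ bad slopes. As
$\eta$ is arbitrary, the bad slopes have density zero. The last sentence
of the theorem follows from uniqueness of the geodesic in a homotopy
class.
\end{proof}

\section{Examples of knotted geodesics}\label{sec:examples}

We now apply the previous section to specific manifolds. The first three
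examples prove Theorem \ref{thm:examples}. We then turn to constant
curvature, and prove Theorem \ref{thm:higher}.

\subsection{Pinched negative curvature}

Let $F_n$ be the Fibonacci numbers, and set
$$\mu_n=(F_{2n+1},F_{2n}),\qquad \lambda_n=(F_{2n},F_{2n-1}).$$
These slopes meet once. By \eqref{eq:length}, the cores of the fillings
along $\mu_n$ have lengths tending to zero and rotation angles tending
to $(3-\sqrt5)\pi$. This angle lies in no $E_N$.

\begin{example}[Knots in $S^3$]
The idea of filling a Hopf link along Fibonacci slopes is borrowed from
the construction of long tunnels in \cite{cfp}. Let $K\cup U_1\cup U_2$
be the $(2,2,2)$--pretzel link. Its complement is the magic manifold,
which is hyperbolic \cite{martelli-petronio}.

Let $\sigma$ be a short arc joining $K$ to $U_1$ across their clasp.
Contract $\sigma$ to a vertex and untwist the clasp. This turns
$K\cup\sigma\cup U_1$ into a planar wedge of two circles, whose exterior
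$V$ is a handlebody. The curve $U_2$ is a band sum of meridians of the
two circles, along an arc in the plane. Turning one circle over removes
any half twists from the band. Then $U_2$ can be pushed onto
$\partial V$, where it meets the planar disk spanning $K$ once. So $U_2$
is a core of $V$, and every Dehn surgery on it gives a handlebody.

The exterior of the Hopf link $U_1\cup U_2$ is $T^2\times[0,1]$. Use the
same basis on both of its boundary tori, and fill $U_1$ along $\mu_n$
and $U_2$ along $\lambda_n$. The result is $S^3$, and $K$ becomes a knot
$K_n$, which is hyperbolic for large $n$. The arc that follows $\sigma$,
runs once around the solid torus replacing $U_1$, and returns is an
unknotting tunnel for $K_n$. Proposition \ref{prop:main} applies to
these tunnels.
\end{example}

\begin{example}[Manifolds with one tunnel]
By work of Hempel \cite{hempel}, there is a genus two Heegaard splitting
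of a closed manifold with distance at least $5$. Write one handlebody as
a boundary sum of two solid tori, and remove their cores. This does not
decrease the distance. The resulting manifold $X$ has an unknotting
tunnel joining its two boundary tori. An essential sphere, disk, annulus
or torus would force the distance to be at most $2$ \cite{hempel,
scharlemann}, so $X$ is hyperbolic by Thurston's hyperbolization
theorem.

We use two further results. Scharlemann and Tomova proved that if $P$
and $Q$ are Heegaard surfaces, and the distance of $P$ exceeds twice the
genus of $Q$, then $Q$ is obtained from $P$ by isotopy, stabilization
and boundary stabilization \cite{scharlemann-tomova}. So $X$ has only
one Heegaard surface of genus two. Futer and Purcell proved that if
$\mu$ and all slopes meeting $\mu$ once are sufficiently long, then
every genus two Heegaard surface of $X(\mu)$ is isotopic to a Heegaard
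surface of $X$ \cite{futer-purcell}.

The slopes meeting $\mu_n$ once are $\lambda_n+j\mu_n$, and their
lengths tend to infinity uniformly in $j$. So for large $n$, the
manifold $X(\mu_n)$ has only one genus two Heegaard surface. The core
tunnel of a $(1;2)$--compression body is unique up to isotopy, so
$X(\mu_n)$ has only one unknotting tunnel. Proposition \ref{prop:main}
applies to it. We obtain metrics in which no unknotting tunnel at all is
isotopic to a geodesic.
\end{example}

\begin{example}[The $(1;2)$--compression body]
Fix $\theta\in(0,\pi)$ with $\theta/\pi$ irrational, and let
$\gamma_n(w)=e^{1/n+i\theta}w$. Take a disk $\Delta$ centered at $1$
whose translates under $\langle\gamma_n\rangle$ are disjoint. In the
coordinate $1/(w-1)$, the exterior of $\Delta$ is a bounded disk. So a
sufficiently sparse lattice of translations in this coordinate is a
group $F$ as in \S\ref{sub:klein}. We obtain geometrically finite
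structures in which the core tunnel has a lift from $1$ to
$\gamma_n(1)$. Again Proposition \ref{prop:main} applies. This completes
the proof of Theorem \ref{thm:examples}.
\end{example}

\subsection{Constant curvature}

In the last example, replace the parabolic group by a quasi-Fuchsian
one. The point $1$ is then replaced by a small domain. We will give this
domain two lobes, so that a shortest arc leaves from one lobe and
arrives at the image of the other. This tilts the chord by more than the
translation length of $\gamma$.

\begin{lemma}\label{lemma:lobes}
Let $g\geq 2$ and $0<\eta<1$. There is a quasi-Fuchsian closed surface
group $F$ of genus $g$, with $\infty$ in its domain of discontinuity,
whose bounded component $\Omega$ has the following property. The set $Y$
of centers of the largest round disks in $\Omega$ lies within $\eta$ of
$\{1,-1\}$, and contains points within $\eta$ of each.
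\end{lemma}

\begin{proof}
Bend a Fuchsian group through a fixed small angle along a simple closed
geodesic, and let the length of that geodesic tend to zero. The
distances between bending lines tend to infinity. So the bent planes are
uniformly quasi-isometrically embedded, and the groups are
quasi-Fuchsian. Viewed from a point on a bending line, the bent planes
converge to a union of two half--planes. Hence the limit sets converge
uniformly to the boundary of a union of two overlapping round disks.

Choose a compact path of M\"obius normalizations in which these two
disks are bounded, with centers $1$ and $-1$. Arrange that the first
disk is the larger at one end of the path, and the second at the other.
When the bending curve is short enough, every largest disk in $\Omega$
is centered within $\eta$ of $\pm1$, all along the path. The maximal
radius of a disk centered within $\eta$ of $1$ varies continuously, as
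does that for $-1$. Their difference changes sign along the path, so it
vanishes somewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Fix $\theta\in(2\pi/3,\pi)$ with $\theta/\pi$ irrational. Set
$\psi=2\pi-2\theta\in(0,\theta)$ and $\nu=\cot(\theta/2)$. We will build
two structures, one for each choice of $x=\pm\nu/2$. Put $u=x+i$ and
$$Q(y,y')=\Re\big(u(1+i\nu)y\big)+\Re\big(u(1-i\nu)y'\big).$$
For $y,y'\in\{\pm1\}$, this equals $(x-\nu)y+(x+\nu)y'$. It has a strict
minimum at $(1,-1)$, where $\Re(u(y'-y))=-2x$. Take $F$ as in Lemma
\ref{lemma:lobes}, with $\eta$ so small that for both choices of $x$,
every minimizer of $Q$ on $Y\times Y$ satisfies
\begin{equation}\label{eq:tilt}
\big|\Re(u(y'-y))+2x\big|<|x|.
\end{equation}

\emph{The structures.} Let $\gamma(w)=\kappa w$, where
$\kappa=e^{\ell+i\theta}$. All limits below are taken as $\ell\to0$. Set
$$m=\inf_{j\neq0}\frac{|\kappa^j-1|}{1+|\kappa|^j}.$$
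For any $J$, the terms with $|j|\geq J$ are at least $\tanh(J\ell/2)$,
and the other terms have positive limits. So $m/\ell\to\infty$. Put
$\rho=\sqrt{\ell m}$. Then $\rho\to0$, $\ell=o(\rho)$, and $\rho=o(m)$.

Conjugate $F$ by $w\mapsto1+\rho uw$, and let $\Omega'$ be the image of
$\Omega$. Let $\Delta$ be the disk of radius $L\rho$ about $1$, where
$L$ is a large constant depending only on $F$ and $\theta$. The closed
exterior of $\Delta$ is moved off itself by every nontrivial element of
the conjugated group. Since $\rho=o(m)$, the disks $\gamma^j\Delta$ are
disjoint for small $\ell$. So \S\ref{sub:klein} gives a convex cocompact
structure for each $x$, with the same $\gamma$ and $\Delta$.

\emph{Linking numbers.} Let $W$ be the union of the closed half--spaces
over round disks in $\Omega'$. Its boundary covers the negative boundary
of the convex core. An arc in the core homotopic to the core tunnel has
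a lift from $\partial W$ to $\gamma\,\partial W$. Extend this lift
through $W$ and $\gamma W$ to a path $a$ from $\Omega'$ to
$\gamma\Omega'$.

Note that $\gamma^{-2}\to R_\psi$. So for small $\ell$, the disks
$\Delta$, $\gamma\Delta$, $\gamma^{-2}\Delta$, $\gamma^{-1}\Delta$ lie
in the four disks used in Lemma \ref{lemma:crossing}. If the arc is
embedded, $\lk(a,\gamma^{-2}a)$ is defined. The translates of
$W\cup\Omega'$ are disjoint, and each is a product of a plane and an
interval. Hence this number does not depend on the extension, and it is
invariant under isotopy of the arc. By the last paragraph of
\S\ref{sub:klein}, its value for the core tunnel is the same in both
structures.

\emph{Shortest arcs.} A shortest arc lifts to a shortest segment from
$W$ to $\gamma W$. This is the common perpendicular of the planes over
$D$ and $\gamma D'$, for some round disks $D,D'\subset\Omega'$. Write
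their centers as $p=1+\rho uy$ and $p'=1+\rho uy'$, and their radii as
$\rho|u|R$ and $\rho|u|R'$. The distance $d$ between the planes is given
by
$$\cosh d=\frac{|p-\kappa p'|^2-\rho^2|u|^2(R^2+|\kappa|^2R'^2)}
{2|\kappa|\,\rho^2|u|^2RR'}.$$
Now $1/(1-\kappa)\to(1+i\nu)/2$ and
$-\kappa/(1-\kappa)\to(1-i\nu)/2$. So up to a term independent of $D$
and $D'$, we have
$$\log\cosh d=-\log R-\log R'+\rho\,Q(y,y')+o(\rho),$$
uniformly in $D$ and $D'$.

Compare a minimizing pair with a pair of largest disks. We see first
that $R$ and $R'$ tend to the maximal radius of a disk in $\Omega$, so
$(y,y')$ accumulates only on $Y\times Y$. Since $R$ and $R'$ cannot
exceed that radius, we see next that every accumulation point minimizes
$Q$ on $Y\times Y$.

Take $a$ to be the complete geodesic containing the perpendicular. Its
endpoints are within $O(\rho^2)$ of $p$ and $\kappa p'$. So $a\to c$,
and the total change of height along $a$ is
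$$H=\rho\Re(u(y'-y))+o(\rho).$$
By \eqref{eq:tilt}, for small $\ell$ the number $H$ has the sign of
$-x$, and $|H|\geq|x|\rho/2$.

Along a hyperbolic geodesic, $z'\cosh^2 r$ is constant. So at the
crossing of Lemma \ref{lemma:crossing}, the height of $a$ minus the
height of $\gamma^{-2}a$ is
$$(\omega+o(1))H+2\ell,\qquad\text{where}\quad
\omega=\frac{\int_{-t_\psi}^{t_\psi}\cosh^{-2}r(t)\,dt}
{\int_{-\infty}^{\infty}\cosh^{-2}r(t)\,dt}>0.$$
Since $\ell=o(\rho)$, this also has the sign of $-x$.

Thus for small $\ell$, every shortest arc has linking number $m_+$ in
one structure, and every shortest arc has linking number $m_-$ in the
other. In at least one of the two, this differs from the linking number
of the core tunnel.
\end{proof}

\section{Paths of metrics and stable tunnels}\label{sec:stable}

The examples above require a tunnel that passes close to the core of a
deep tube. In this section we show that a tunnel between distinct cusps
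has no such near crossings, and so stays unknotted along a path of
perturbations. We then return to the hyperbolic metric on a one--cusped
manifold.

\subsection{Tunnels between two cusps}

Let $M=\HH^3/\Gamma$ have finite volume, two cusps, and an unknotting
tunnel. Adams proved that the tunnel is isotopic to a geodesic, and that
the rotation $\iota$ by $\pi$ about a lift $\sigma$ of this geodesic
normalizes $\Gamma$ \cite{adams}. The following length bound is also
essentially his; we recall the short proof.

\begin{lemma}\label{lemma:short}
There are horoballs at the two ends of $\sigma$, at distance at most
$\log4$, each of whose interiors is moved off itself by every loxodromic
in $\Gamma$.
\end{lemma}

\begin{proof}
Put the ends at $\infty$ and $0$. Their stabilizers generate $\Gamma$.
These are lattices of translations in the coordinates $w$ and $1/w$,
with shortest lengths $L_1$ and $L_2$, say. By the Shimizu--Leutbecher
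lemma \cite{maskit}, the horoball of height $L_1$ at $\infty$ and the
horoball of diameter $1/L_2$ at $0$ are precisely invariant under the
stabilizers. Their signed distance is $\log(L_1L_2)$. If $L_1L_2>4$,
then by ping--pong the annulus $2/L_2<|w|<L_1/2$ lies in the domain of
discontinuity. This is impossible for finite volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two-cusps}]
By the pigeonhole principle, there is $\delta>0$ such that any
loxodromic of translation length less than $4\delta$ has a nontrivial
power which moves every point within distance $2$ of its axis by less
than $1$.

By Lemma \ref{lemma:geodesics} and the homogeneity of $\HH^3$, we may
choose $\epsilon_0$ with the following property. In the lift of any
$\epsilon_0$--perturbation, each geodesic lies within $\delta$ of the
hyperbolic geodesic with the same endpoints. Moreover, it is transverse
to all horospheres about either endpoint.

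Let $g$ be an $\epsilon_0$--perturbation of $M$. Then so is
$g_t=(1-t)g_0+tg$, for $0\leq t\leq1$. Let $a_t$ be the lifted
$g_t$--geodesic with the same endpoints as $\sigma$. We claim that $a_t$
is disjoint from $ha_t$ for each nontrivial $h\in\Gamma$.

Suppose first that $h\sigma$ shares an endpoint with $\sigma$. The two
ends of $\sigma$ lie over different cusps, so $h$ fixes this endpoint
and is parabolic. It acts freely on each horosphere about that point,
and $a_t$ meets each such horosphere only once. So the claim holds in
this case.

Now suppose no endpoint is shared, and that $a_t$ meets $ha_t$. Then
$\sigma$ and $h\sigma$ are less than $2\delta$ apart. The product of the
half turns about these two lines is $(\iota h\iota)h^{-1}$, which lies
in $\Gamma$. It is not elliptic, so it is a loxodromic of translation
length less than $4\delta$, whose axis meets $\sigma$. By Lemma
\ref{lemma:short}, some point within distance $1+\log2<2$ of this axis
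lies at depth at least $1$ in one of the two horoballs. Every loxodromic
in $\Gamma$ moves that point by at least $2$. This contradicts the
choice of $\delta$, and proves the claim.

So the $a_t$ project to embedded arcs. These vary continuously in $C^1$,
and are vertical outside a fixed compact set. They give an isotopy from
the tunnel to its $g$--geodesic.
\end{proof}

\subsection{Relation to Adams' question}

Consider the hyperbolic metric itself, in the setting of Proposition
\ref{prop:main}. The geodesic $a$ from $\xi_n$ to $\gamma_n\xi_n$ passes
arbitrarily close to $\gamma_n^{j_i}a$, at a definite angle. Thus the
near self--intersections found in \cite{burton-purcell} already occur
for a single tunnel.

However, these lifts never meet. Since $z'\cosh^2r$ is constant, the
height along $a$ increases strictly from $0$ to $\ell_n$. So the
translates of $a$ under $\langle\gamma_n\rangle$ occupy disjoint ranges
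of height. This is why our construction gives no counterexample to the
original question. It also shows that a positive answer must rely on the
curvature being exactly constant. No argument that tolerates a fixed
small error in the metric can give one.

The tunnels in our examples cross deeper and deeper tubes, and so they
become arbitrarily long. We do not know whether this is necessary.

\begin{question}
Given $L$, is there an $\epsilon>0$ such that every unknotting tunnel
whose hyperbolic geodesic has length at most $L$ outside the maximal
cusp is isotopic to a geodesic in every $\epsilon$--perturbation?
\end{question}

\end{document}
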